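\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\db}{\bar{\partial}}
\newcommand{\dd}{\partial}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
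\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\GL}{GL}

\title[Hermitian Yang-Mills-Hodge metrics]{Hermitian Yang-Mills-Hodge Metrics on Principal Bundles with graded unipotent radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Kobayashi-Hitchin correspondence for the coupled Hermitian Yang-Mills-Hodge equations over compact K\"ahler manifolds, for every connected structure group with graded unipotent radical and a suitable inner product on its Lie algebra. Stability is tested on meromorphic reductions whose polar divisors carry real weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Kobayashi-Hitchin correspondence, a holomorphic vector bundle over a compact K\"ahler manifold has a Hermitian-Einstein metric exactly when it is polystable \cite{D85,UY}. The same holds for principal bundles with reductive structure group \cite{RS}. Reductivity enters through the geometry of a symmetric space of nonpositive curvature, which gives the convexity of Donaldson's functional and the maximum principle.

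Many natural structure groups are not reductive. Let $H=L\ltimes U$ be a connected complex linear algebraic group with unipotent radical $U$, and let $Q$ be a maximal compact subgroup of the Levi factor $L$. A \emph{metric} on a holomorphic principal $H$-bundle $E$ is a smooth reduction to $Q$. It determines a $Q$-connection $A$ and a $\fu$-valued $(0,1)$-form $\Phi$. Garc\'ia-Prada and Ruiz-Cases \cite{GR} introduced the \emph{coupled Hermitian Yang-Mills-Hodge equations}, which in our conventions read
\begin{equation}\label{eq-main}
 i\Lambda F_A+\sum_j\mu(\Phi_j)=c,\qquad \db_A^*\Phi+\sum_j(\ad\Phi_j)^*\Phi_j=0 .
\end{equation}
Here $\Phi_j$ are the components of $\Phi$ in a unitary coframe, $\mu:\fu\to i\fq$ is the moment map, and $c\in i\fq$ is central in $\fl$. The system depends on a $Q$-invariant inner product on $\fh$. In \cite{GR} this is induced from a reductive group $G\supseteq H$; we allow it to be chosen freely. For $H=L$ the system is the Hermitian-Einstein equation, and for $H=\C$ it says that $\Phi$ is harmonic.

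For extensions of vector bundles, the solvability of \eqref{eq-main} was characterized in \cite{BG,DUW}, and for filtrations in \cite{AG}. The paper \cite{GR} proves the correspondence when $H$ is a parabolic subgroup of $G$, and raises the problem for other non-reductive groups. In the parabolic case \eqref{eq-main} is equivalent to a vortex equation with target $G/H$, so that \cite{Mu,LT2} apply. This equivalence fails for general $H$ \cite[Remark 1.2]{GR}. The system then prescribes only part of the mean curvature of the associated $G$-bundle, and the usual estimates are lost.

In this paper we solve \eqref{eq-main} directly. The sign condition on the parameter that is used in the parabolic case is
\begin{equation}\label{eq-c}
 \ad c\ \text{ is negative definite on }\fu .
\end{equation}
Such a $c$ exists exactly when $H$ is \emph{graded}, that is, when some central one-parameter subgroup of $L$ acts on $\fu$ with positive weights. These are the groups of non-reductive geometric invariant theory \cite{BK}. Besides parabolic groups, they include all jet groups, and $\C^*\ltimes U$ for any positively graded unipotent group $U$. We prove the correspondence for all graded groups. The inner product has to satisfy an explicit quartic inequality, which we call \emph{admissibility} (Definition \ref{def-adm}).

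\begin{theorem}[cf. Theorem \ref{thm-main2}]\label{thm-main}
Let $(X,\omega)$ be a compact connected K\"ahler manifold, and let $E$ be a holomorphic principal $H$-bundle over $X$. Suppose that the inner product on $\fh$ is admissible and that $c$ satisfies \eqref{eq-c}.

Then $E$ has a metric solving \eqref{eq-main} if and only if it is $c$-polystable. The solution is unique up to holomorphic automorphisms of $E$.
\end{theorem}

The second theorem shows that admissibility can always be arranged for graded groups, and for essentially no others.

\begin{theorem}\label{thm-adm}
\begin{enumerate}
\item Let $\delta\in i\fq$ be central in $\fl$, with $\ad\delta$ positive definite on $\fu$. Any inner product becomes admissible when its restriction to $\C\delta$ is multiplied by a sufficiently small positive constant.
\item If $H\subseteq G$ is parabolic, the inner products induced from $G$ are admissible.
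\item $\fh$ has an admissible inner product if and only if $H$ is the product of a graded group and a vector group.
\end{enumerate}
\end{theorem}

By (2), Theorem \ref{thm-main} contains the parabolic case. A vector group factor as in (3) decouples from \eqref{eq-main} and is handled by Hodge theory. Some restriction on $H$ is necessary: for the four-dimensional Engel group, uniqueness fails for every inner product (Proposition \ref{prop-engel}). We do not claim that it fails for every inner product which is not admissible.

The proof rests on a pointwise Bochner formula, in which the second variation is a sum of three squares and an algebraic term. The idea of controlling that term by rescaling along the grading comes from the theory of homogeneous spaces of nonpositive curvature \cite{He,AW}. We then use the continuity method of \cite{UY,LT1}. A destabilizing reduction has a noncompact fibre in general, so it may have poles along a divisor. Its degree acquires real weights along the poles, like the degree of a parabolic bundle, and these weights are Lelong numbers of a Busemann function.

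The paper is organized in the following way.

Section 2 contains the Bochner formula, the proof of Theorem \ref{thm-adm}, the definition of stability and the full statement of the main theorem.

Section 3 introduces an analytic weight and identifies it with the weight of a meromorphic reduction.

Section 4 proves Theorem \ref{thm-main}.

Section 5 is an appendix on geodesic rays in $H/Q$ and on the Engel group.

\section{Preliminary}

By an \emph{inner product} on $\fh=\fl\oplus\fu$ we mean a $Q$-invariant Hermitian inner product $\langle\ ,\ \rangle$, linear in the first variable, which is real on $\fq$ and has $\fl\perp\fu$. Let $a\mapsto a^*$ be the antilinear involution of $\fl$ fixing $i\fq$. For $v\in\fu$, let $(\ad v)^*$ be the adjoint of $\ad v:\fu\to\fu$. For $v,w\in\fu$, define $\mu(v,w)\in\fl$ by
\[
 \langle a,\mu(v,w)\rangle=\langle[a,w],v\rangle\qquad(a\in\fl),
\]
and put $\mu(v)=\mu(v,v)$. Then $\mu(v,w)^*=\mu(w,v)$.

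We write $n=\dim X$, $\Delta=i\Lambda\dd\db$ and $\Omega=\omega^{n-1}/(n-1)!$. Functions are integrated against $\omega^n/n!$, and $V$ is the volume of $X$. If $\omega=i\sum dz_j\wedge d\bar z_j$ at a point, then the $dz_j$ are orthonormal there.

\subsection{Admissible inner products}

\begin{definition}\label{def-adm}
An inner product is \emph{admissible} if $R(v,w)\geq0$ for all $v,w\in\fu$, where
\begin{align*}
R(v,w)={}&\langle\mu(v),\mu(w)\rangle-|\mu(v,w)|^2+|[v,w]|^2\\
&+2\re\langle(\ad v)^*v,(\ad w)^*w\rangle-|(\ad v)^*w|^2-|(\ad w)^*v|^2 .
\end{align*}
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm-adm}]
(1) Give $\fl\oplus\fu\oplus\bar\fu$ the symmetric bilinear form
\[
(a,x,\bar y)\cdot(a',x',\bar y')=\langle a,a'^*\rangle+\langle x,y'\rangle+\langle x',y\rangle .
\]
The map $m(v,w)=\big(\mu(v,w),(\ad w)^*v,\overline{(\ad v)^*w}\big)$ is sesquilinear, and
\[
R(v,w)=|[v,w]|^2+m(v,v)\cdot m(w,w)-m(v,w)\cdot m(w,v).
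\]
So a linear change of the pair $(v,w)$ multiplies $R$ by $|\det|^2$, and it is enough to test $R$ on orthonormal pairs. The $\delta$-component of $\mu$ contributes
\[
|\delta|^{-2}\Big(\langle[\delta,v],v\rangle\langle[\delta,w],w\rangle-|\langle[\delta,v],w\rangle|^2\Big)
\]
to $R$, and the other terms do not depend on $|\delta|$. On the compact set of orthonormal pairs this Gram determinant has a positive lower bound. Hence $R\geq0$ once $|\delta|$ is small.

(2) Here $\mathfrak g=\fu^*\oplus\fl\oplus\fu$ is an orthogonal sum, and
\[
[v,w^*]=\mu(v,w)-(\ad w)^*v-\big((\ad v)^*w\big)^*.
\]
Thus $R=\langle[v,v^*],[w,w^*]\rangle-|[v,w^*]|^2+|[v,w]|^2$, which is zero by the Jacobi identity.

(3) An orthogonal vector group factor does not change $R$, so one direction follows from (1). Conversely, assume $R\geq0$. Let $\{e_k\}$ be an orthonormal basis of $\fu$ and put $\delta=\sum\mu(e_k)$. This element is dual to $a\mapsto\tr(\ad a|_\fu)$, so it is central in $\fl$ and independent of the basis. Since $\fu$ is nilpotent, $\sum(\ad e_k)^*e_k=0$. Moreover $\ad v$ and its adjoint have the same Hilbert-Schmidt norm. Summing the definition of $R$, we get
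\[
\langle[\delta,v],v\rangle=\sum_k\big(R(v,e_k)+|\mu(v,e_k)|^2+|(\ad e_k)^*v|^2\big)\geq0 .
\]
Suppose $[\delta,v]=0$. Then $\mu(v,w)$, $(\ad w)^*v$ and $R(v,w)$ vanish for all $w$. It follows that $[\fl,v]=0$ and $|[v,w]|=|(\ad v)^*w|$. So $\ad v$ is normal and nilpotent on $\fu$, hence zero. Therefore $\fu$ is the orthogonal sum of a central subspace of $\fh$ and an ideal on which $\ad\delta>0$.
\end{proof}

\subsection{Metrics and the Bochner formula}

Put $\fp=i\fq\oplus\fu$. For $\xi=s+w$ and $\xi'=s'+w'$ in $\fp$, let
\[
(\xi,\xi')=\langle s,s'\rangle+\tfrac12\re\langle w,w'\rangle,\qquad\|\xi\|^2=(\xi,\xi).
\]
This defines an $H$-invariant Riemannian metric on $\cS=H/Q$, with distance $d$ and base point $o$. Given $g\in H$, we identify $\xi\in\fp$ with the initial velocity of $ge^{-r\xi}o$. Every curve in $\cS$ has a lift $g(r)$ with $g^{-1}\dot g=-\xi\in\fp$. Along a geodesic, the inner product of the velocity with any Killing field is constant. This gives $(\dot\xi,\zeta)=-(\xi,[\xi,\zeta]_\fp)$ for $\zeta\in\fp$, that is,
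\begin{equation}\label{eq-geod}
\dot s=\tfrac12\mu(w),\qquad\dot w=-[s,w]-(\ad w)^*w .
\end{equation}
In particular $L/Q\subseteq\cS$ is totally geodesic. The projection $\pi:\cS\to L/Q$ is $1$-Lipschitz.

A metric $\sigma$ is a section of $E/Q$. Let $f$ be a local holomorphic section of $E$, and write $\sigma=fy$, where $y=go$ and $g$ is a smooth $H$-valued function. There is a unique decomposition
\[
\vartheta:=g^{-1}dg=A+\Phi+\gamma+\Psi,
\]
in which $A$ is a real $\fq$-valued form, $\Phi\in A^{0,1}(\fu)$, $\gamma\in A^{1,0}(\fl)$ and $\Psi\in A^{1,0}(\fu)$. The pair $(A,\Phi)$ is determined by $\vartheta^{0,1}$, so it does not depend on $f$. We have $dy=-\vartheta_\fp$, and $|dy|$ is comparable to $|\gamma|+|\Phi|+|\Psi|$.

Variations of $\sigma$ are sections of the associated bundle $\fp_\sigma$. The system \eqref{eq-main} is the vanishing of the section
\[
K(\sigma)=\Big(i\Lambda F_A+\sum_j\mu(\Phi_j)-c\Big)+2\Big(i\Lambda\dd_A\Phi-\sum_j(\ad\Phi_j)^*\Phi_j\Big).
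\]
For a section $\xi=s+w$ of $\fp_\sigma$, define
\begin{align*}
N_1&=\db_As+\tfrac12\mu(\Phi,w),\\
N_2&=\db_Aw+[\Phi,w]-2[s,\Phi]-(\ad w)^*\Phi,\\
N_3&=\dd_Aw-(\ad\Phi)^*w,
\end{align*}
and
\[
\cE_0=2|N_1|^2+\tfrac12|N_2|^2+\tfrac12|N_3|^2+\tfrac12\sum_jR(\Phi_j,w),\qquad
\cE=\cE_0-\tfrac12\langle[c,w],w\rangle .
\]
Let $\sigma_r=\exp_\sigma(r\xi)$ be the fibrewise geodesic and $\xi_r$ its velocity. Set
\[
e_r(\sigma,\xi)=\int_0^r\cE(\sigma_\tau,\xi_\tau)\,d\tau .
\]

\begin{proposition}\label{prop-bochner}
For smooth $\sigma$ and $\xi$, we have pointwise
\begin{equation}\label{eq-bochner}
(K(\sigma_r),\xi_r)-(K(\sigma),\xi)=-r\Delta\|\xi\|^2+e_r(\sigma,\xi).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq-geod}, $\langle c,\dot s\rangle=\frac12\langle[c,w],w\rangle$. So we must show that $k=(K+c,\xi)$ satisfies $\dot k=-\Delta\|\xi\|^2+\cE_0$. Choose coordinates in which $\omega$ is standard at the given point. Every term is then a sum over the coordinate lines, so we may assume $n=1$. We identify forms with their coefficients. Let $\nabla,\nb$ be the covariant derivatives of $A$ in the directions $\dd_z,\dd_{\bar z}$, and let $F=[\nabla,\nb]$.

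Take lifts with $g^{-1}\dot g=-\xi$. Then
\begin{equation}\label{eq-theta}
\dot\vartheta=-d\xi-[\vartheta,\xi].
\end{equation}
Put $D=\nb+\ad\Phi$, $\alpha=[s,\Phi]$ and $\beta=Dw$. The $(0,1)$-part of \eqref{eq-theta} gives $\dot A=\dd_As-\db_As$ and $\dot\Phi=\alpha-\beta$. Hence
\begin{align}
k&=\langle F,s\rangle+\langle\alpha,\Phi\rangle+\re\langle w,\nabla\Phi\rangle-\re\langle[\Phi,w],\Phi\rangle\label{eq-k1}\\
&=\langle F,s\rangle+\re\langle\dot\Phi,\Phi\rangle+\re\dd_{\bar z}\langle w,\Phi\rangle .\label{eq-k2}
\end{align}
From $\dot F=-(\nabla\nb+\nb\nabla)s$ and \eqref{eq-geod},
\[
\tfrac{d}{dr}\langle F,s\rangle=-\Delta|s|^2+2|\nb s|^2+\tfrac12\langle[F,w],w\rangle,\qquad
\tfrac{d}{dr}\langle w,\Phi\rangle=-\langle w,\nb w\rangle .
\]
We also have $\Delta|w|^2=|\nabla w|^2+|\nb w|^2+2\re\langle\nabla\nb w,w\rangle-\langle[F,w],w\rangle$. Differentiating \eqref{eq-k2} therefore gives
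\begin{equation}\label{eq-kdot}
\dot k+\Delta\|\xi\|^2=2|\nb s|^2+\tfrac12|\nabla w|^2-\tfrac12|\nb w|^2+|\alpha-\beta|^2+\re\langle\ddot\Phi,\Phi\rangle .
\end{equation}
Next,
\begin{align*}
\ddot\Phi&=\tfrac12[\mu(w),\Phi]+[s+w,\alpha-\beta]+[\nb s,w]-D\dot w,\\
-D\dot w&=[\nb s,w]+[s,\beta]+[w,\alpha]+(\ad\nabla w)^*w+(\ad w)^*\nb w+[\Phi,(\ad w)^*w].
\end{align*}
Pairing with $\Phi$, we obtain
\begin{align*}
\re\langle\ddot\Phi,\Phi\rangle={}&\tfrac12\langle\mu(w),\mu(\Phi)\rangle+\re\langle(\ad w)^*w,(\ad\Phi)^*\Phi\rangle+2\re\langle\nb s,\mu(\Phi,w)\rangle\\
&+|\alpha|^2-\re\langle\beta-2\alpha,(\ad w)^*\Phi\rangle\\
&-\re\langle\nabla w,(\ad\Phi)^*w\rangle-\re\langle\nb w,[\Phi,w]\rangle .
\end{align*}
Substitute this in \eqref{eq-kdot}, and use
\begin{align*}
-\tfrac12|\nb w|^2-\re\langle\nb w,[\Phi,w]\rangle&=-\tfrac12|\beta|^2+\tfrac12|[\Phi,w]|^2,\\
|\alpha-\beta|^2+|\alpha|^2-\tfrac12|\beta|^2&=\tfrac12|\beta-2\alpha|^2 .
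\end{align*}
Completing the squares in $\nb s$, $\beta-2\alpha$ and $\nabla w$ gives the terms in $N_1,N_2,N_3$. The remainder is $\frac12R(\Phi,w)$.
\end{proof}

From now on the inner product is admissible. Thus $\cE_0\geq0$, and $\cE\geq\cE_0$ if $c$ satisfies \eqref{eq-c} or $c=0$.

\begin{lemma}\label{lem-hadamard}
If $\zeta$ is the variation field of a smooth family of local solutions of $K=0$, then $\Delta\|\zeta\|^2\geq0$. Moreover $\cS$ is a Hadamard manifold.
\end{lemma}

\begin{proof}
Along $\exp_\sigma(r\zeta)$ we have $K=O(r^2)$. So \eqref{eq-bochner} gives $\Delta\|\zeta\|^2=\cE(\sigma,\zeta)\geq0$.

Now take $c=0$ and the trivial bundle over $\C$, and let $y$ depend only on $\re z$. If its velocity is $s+w$, then $F=-\dot s/2$, $\Phi=-w/2$ and $\nabla\Phi=-(\dot w+[s,w])/4$. Thus $K=0$ is exactly \eqref{eq-geod}. By the first assertion, every Jacobi field has convex squared norm. So the sectional curvature is nonpositive. Finally, $\cS$ is complete and contractible.
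\end{proof}

\begin{lemma}\label{lem-div}
Write $\sigma=fy$ as above, and let $\xi=s+w$ be a $C^1$ section of $\fp_\sigma$. Put $\lambda=(\xi,dy)$ and
\[
B=\re\big(\langle\gamma,N_1^*\rangle+\tfrac12\langle\Phi,N_2\rangle+\tfrac12\langle\Psi,N_3\rangle\big).
\]
\begin{enumerate}
\item $2\re\big(i\Lambda\db\lambda^{1,0}\big)=(K(\sigma),\xi)+\langle c,s\rangle+B$.
\item Along the geodesic $\sigma_r=fy_r$ we have $\dot B=-\cE_0$.
\item $|dy_1|\leq C\big(|dy_0|+e_1(\sigma,\xi)^{1/2}\big)$, where $C$ depends on a bound for $\|\xi\|$.
\item In coordinates on $\cS$, the sum $K+c+2\Delta y$ is a quadratic form in $dy$ with coefficients smooth in $(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Again we may assume $n=1$. We have
\[
-2\lambda(\dd_z)=\langle\gamma,s\rangle+\tfrac12\langle\Psi,w\rangle+\tfrac12\langle w,\Phi\rangle .
\]
Flatness of $\vartheta$ means $\nb\gamma=F$ and $\nb\Psi=\nabla\Phi+[\gamma+\Psi,\Phi]$. Therefore
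\[
-2\dd_{\bar z}\lambda(\dd_z)=\langle F,s\rangle+\re\langle\nabla\Phi,w\rangle+\langle\gamma,N_1^*\rangle+\tfrac12\langle\Psi,N_3\rangle+\tfrac12\langle\nb w,\Phi\rangle .
\]
The real part of the last term is $\frac12\re\langle N_2,\Phi\rangle+\langle[s,\Phi],\Phi\rangle-\re\langle[\Phi,w],\Phi\rangle$. Now compare with \eqref{eq-k1}.

(2) Both sides depend only on the $1$-jets of $\sigma$ and $\xi$, so we may take $\xi$ smooth. The Gauss lemma gives $\dot\lambda=\frac12d\|\xi\|^2$. Hence the left side of (1) has derivative $-\Delta\|\xi\|^2$, and the claim follows from Proposition \ref{prop-bochner}.

(3) By \eqref{eq-theta}, $\dot\vartheta=-d_A\xi-[\gamma+\Phi+\Psi,\xi]$. By the definition of the $N_i$, we have $|d_A\xi|\leq C(\cE_0^{1/2}+\|\xi\||\Phi|)$. So $|\dot\vartheta_\fp|\leq C(\cE_0^{1/2}+|\vartheta_\fp|)$, and Gronwall's inequality applies.

(4) Apply (1) to the pull-backs by $y$ of the coordinate vector fields. For these, the $N_i$ are linear in $dy$.
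\end{proof}

\subsection{Stability}

We now assume \eqref{eq-c}. For $t\in i\fq$, let
\[
P_t=\{h\in H:\ e^{rt}he^{-rt}\text{ is bounded as }r\to+\infty\}.
\]
This is a connected algebraic subgroup, whose Lie algebra is the sum of the nonpositive eigenspaces of $\ad t$. It is the stabilizer of the point at infinity of the ray $e^{-rt}o$. Consider the Busemann function
\[
b_t(y)=|t|\lim_{r\to\infty}\big(r|t|-d(y,e^{-rt}o)\big).
\]
On a Hadamard manifold, Busemann functions are $C^2$ \cite[Proposition 3.1]{HI}. The gradient of $b_t$ at $y$ is the initial velocity of the ray from $y$ that stays at bounded distance from $e^{-rt}o$. For $p\in P_t$ we have
\[
b_t(py)=b_t(y)+\chi_t(p),
\]
where $\chi_t:P_t\to\R$ is the homomorphism with differential $-\re\langle\,\cdot\,,t\rangle$. So $\chi_t$ is pluriharmonic, and it factors through the projection to $P_t\cap L$.

Fix a faithful representation $W$ of $H$. The eigenspaces of $t$, taken in increasing order, define a flag in $W$. Its $H$-orbit in the flag variety is $H/P_t$.

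\begin{definition}
A \emph{meromorphic reduction} $(t,\rho)$ consists of $t\in i\fq$ and a holomorphic section $\rho$ of $E/P_t$ outside a proper analytic subset $Z\subset X$, such that the corresponding flag of $E(W)$ extends to a filtration by coherent subsheaves over $X$.
\end{definition}

The section $\rho$ induces a reduction $\rho_L$ of $E/U$ to the parabolic subgroup $P_t\cap L$ of $L$. Choose a modification $\varpi:X'\to X$, with $X'$ smooth, which is an isomorphism over $X\setminus Z$, such that $\rho_L$ is holomorphic on $X'$ and $Z'=\varpi^{-1}(Z)$ is a divisor. On the Lie algebra of $P_t\cap L$, write $\langle\,\cdot\,,t\rangle=\sum a_k\,d\kappa_k$, with real $a_k$ and characters $\kappa_k$. The usual degree of $\rho_L$ is
\[
\deg(t,\rho_L)=\sum_ka_k\int_{X'}c_1(\rho_L(\kappa_k))\wedge\varpi^*\Omega .
\]

This degree does not see the poles of $\rho$ in the direction of $U$. To measure them, take a metric $\sigma$. Locally on $X\setminus Z$, write $\sigma=fy$, where $f$ is a holomorphic section of the $P_t$-bundle defined by $\rho$. The function
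\[
\psi=b_t(y)-b_t(\pi y)\leq0
\]
does not depend on $f$. For an irreducible divisor $D\subseteq Z$, with local equation $z$ at a general point $p$, put
\[
\nu_D=\limsup_{x\to p}\frac{\psi(x)}{\log|z(x)|}\geq0 .
\]
A change of $\sigma$ changes $\psi$ by a bounded function. So $\nu_D$ is a local invariant of $(t,\rho)$ along $D$, independent of $\sigma$ and $\omega$. We show in Proposition \ref{prop-degree} that it is finite and independent of $p$.

\begin{definition}
The \emph{weight} of $(t,\rho)$ is
\[
\wt(t,\rho)=2\pi\Big(\deg(t,\rho_L)+\sum_D\nu_D\int_D\Omega\Big)-\langle c,t\rangle V .
\]
The bundle $E$ is \emph{$c$-semistable} if all weights are nonnegative. It is \emph{$c$-stable} if, in addition, the weight vanishes only when $t$ is central in $\fh$. It is \emph{$c$-polystable} if it has a $c$-stable holomorphic reduction to the centralizer $H^T$ of a torus $T\subseteq Q$.
\end{definition}

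These conditions involve $\omega$ only through its class. For $v,w\in\fu^T$, the elements $\mu(v,w)$ and $(\ad v)^*w$ are $T$-invariant. Hence the restricted inner product on $\fh^T$ is admissible, and a metric on an $H^T$-bundle has the same $K$ as the induced metric on the $H$-bundle.

\begin{example}
Let $H=\C^*\ltimes\C^m$, with the scalar action and the standard inner product. For $m\geq2$ this is not a parabolic subgroup of a reductive group. We have $R=|v|^2|w|^2-|\langle v,w\rangle|^2\geq0$. An $H$-bundle is a line bundle $N$ together with a torsor under $N^{\oplus m}$. The space $\cS$ is real hyperbolic, and
\[
b_1(ue^{-a}o)=a-\log\big(1+\tfrac12e^{2a}|u|^2\big).
\]
For $t=1$, a reduction is a meromorphic section of the torsor, and $\nu_D$ is twice its order of pole. For $t=-1$ we have $P_t=H$. So $c$-stability means
\[
\deg N<\frac{cV}{2\pi}<\deg N+2\deg(\text{polar divisor of }\rho)
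\]
for every meromorphic section $\rho$, the first inequality being required in any case.
\end{example}

The main theorem in its full form is the following.

\begin{theorem}\label{thm-main2}
Let $E$ be a holomorphic principal $H$-bundle over a compact connected K\"ahler manifold. Suppose that the inner product is admissible and that \eqref{eq-c} holds.
\begin{enumerate}
\item $K(\sigma)=0$ has a smooth solution if and only if $E$ is $c$-polystable.
\item Any two solutions differ by a holomorphic automorphism of $E$.
\item We have
\[
\inf_\sigma\sup_X\|K(\sigma)\|=\max\Big\{0,\ \sup_{(t,\rho),\,|t|=1}\frac{-\wt(t,\rho)}{V}\Big\}.
\]
In particular, $E$ has approximate solutions if and only if it is $c$-semistable.
\end{enumerate}
\end{theorem}

\section{Analytic stability}

\begin{definition}
The \emph{analytic weight} of a bounded $W^{1,2}$ section $\eta$ of $\fp_\sigma$ is
\[
\wt_\sigma(\eta)=\int_X\big((K(\sigma),\eta)+e_\infty(\sigma,\eta)\big)\in(-\infty,+\infty].
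\]
\end{definition}

Let $(t,\rho)$ be a meromorphic reduction, and write $\sigma=fy$ with $f$ holomorphic and lying in $\rho$. The transformation law of $b_t$ shows that
\[
\eta_\rho=(\operatorname{grad}b_t)(y),\qquad\Theta=-2i\dd\db\,b_t(y)
\]
do not depend on $f$. On $X\setminus Z$, the first is a $C^1$ section of $\fp_\sigma$ of norm $|t|$, and the second is a continuous $(1,1)$-form. We define $\wt_\sigma(\eta_\rho)$ by integrating over $X\setminus Z$. The following is a Chern-Weil formula.

\begin{proposition}\label{prop-cw}
On $X\setminus Z$ we have
\[
\Lambda\Theta=(K(\sigma),\eta_\rho)+\langle c,t\rangle+e_\infty(\sigma,\eta_\rho).
\]
Moreover $\Theta\geq-C\omega$ for some constant $C$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem-div} to $\xi=\eta_\rho$, for which $\lambda=d\,b_t(y)$. Write $\xi_r=s_r+w_r$. Parts (1) and (2), with \eqref{eq-geod}, give for every $r\geq0$
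\[
\Lambda\Theta=(K(\sigma),\eta_\rho)+e_r(\sigma,\eta_\rho)+\langle c,s_r\rangle+B(r).
\]
Fix a point of $X\setminus Z$. The forward gradient flow of $b_t$ does not increase distances, so $|dy_r|$ is bounded. Hence $B^2\leq C\cE_0=-C\dot B$ on $[0,\infty)$. A negative value of $B$ would force blow-up in finite time. So $B\geq0$, and the same inequality gives $B(r)\to0$.

Since $P_c=H$, the gradient of $b_c$ is $c$ in every frame. Thus $\langle c,s_r\rangle=\frac{d}{dr}b_c(y_r)$, and this is monotone by \eqref{eq-geod}. As $y_r$ stays at bounded distance from $e^{-rt}o$, the difference $b_c(y_r)-r\langle c,t\rangle$ is bounded. Therefore $\langle c,s_r\rangle\to\langle c,t\rangle$, which proves the formula.

The argument is local, so it applies to the restriction of $(E,\sigma,\rho)$ to any complex line in a coordinate chart. For these restrictions $K$ is uniformly bounded, because $\sigma$ is smooth on $X$. Since $e_\infty\geq0$, we get the lower bound for $\Theta$.
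\end{proof}

The next result is the counterpart of the equality of analytic and parabolic degrees in \cite{Si,LN,LiT}. As in \cite{LN,LiT}, we pass to a blow-up and isolate the divisorial term with the Poincar\'e-Lelong formula. We have no explicit expression for $\psi$, and use plurisubharmonicity instead.

\begin{proposition}\label{prop-degree}
The numbers $\nu_D$ are finite and independent of the general point $p\in D$. For every metric $\sigma$,
\[
\wt_\sigma(\eta_\rho)=\wt(t,\rho).
\]
\end{proposition}

\begin{proof}
Put $\Theta_L=-2i\dd\db\,b_t(\pi y)$. The group $P_t\cap L$ is transitive on $L/Q$, and $b_t(po)=-\sum a_k\log|\kappa_k(p)|$. So $\Theta_L$ is the corresponding combination of the curvature forms of the line bundles $\rho_L(\kappa_k)$. It is smooth on $X'$, and
\[
\int_{X'}\Theta_L\wedge\varpi^*\Omega=2\pi\deg(t,\rho_L).
\]
On $X'\setminus Z'$ we have $-2i\dd\db\psi=\Theta-\Theta_L$. By Proposition \ref{prop-cw}, this is bounded below by a smooth form on $X'$.

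Next we bound $\psi$. Let $\varsigma$ be the canonical section of $\mathcal O(Z')$, with a smooth norm. Near any point of $X'$, choose a holomorphic trivialization of $\varpi^*E$ in which $\rho_L$ is the constant section $P_t\cap L$. Then $\rho$ takes values in $U/(U\cap P_t)$. Through the exponential map, this variety is isomorphic to the sum $\fu_+$ of the positive eigenspaces of $\ad t$ on $\fu$. So $\rho=e^vP_t$, where $v$ is a meromorphic $\fu_+$-valued function with poles on $Z'$. Take $f=e^v$. The functions $b_t$ and $b_t\circ\pi$ are Lipschitz, so Lemma \ref{lem-log} gives
\[
0\leq-\psi\leq C\log(2+|v|)\leq C'-C'\log|\varsigma| .
\]

For large $k$, the function $-\psi+k\log|\varsigma|$ is therefore bounded above, and it extends to a quasi-plurisubharmonic function on $X'$. The part of a closed positive $(1,1)$-current carried by a divisor is the sum of the currents of integration over its components, multiplied by the generic Lelong numbers \cite[Chapter III]{Dem}. Together with the Poincar\'e-Lelong formula, this shows that $\Theta$ is integrable and that
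\[
-2i\dd\db\psi=\Theta-\Theta_L-2\pi\sum_{D'\subseteq Z'}\nu'_{D'}[D']
\]
as currents on $X'$, for some real constants $\nu'_{D'}$.

Let $D'$ be the strict transform of a divisor $D$. Near a general point, $-\psi+\nu'_{D'}\log|z|$ is quasi-plurisubharmonic, with Lelong number zero at almost every point of $D$. This gives $\nu_D=\nu'_{D'}$. Now pair the last display with the closed form $\varpi^*\Omega$, which vanishes on the exceptional divisors. We obtain
\[
\int_{X\setminus Z}\Lambda\Theta=2\pi\Big(\deg(t,\rho_L)+\sum_D\nu_D\int_D\Omega\Big),
\]
and Proposition \ref{prop-cw} finishes the proof.
\end{proof}

We also need to recognize certain weak limits as meromorphic reductions. Fix a metric $\sigma_0$, with associated pair $(A_0,\Phi_0)$. For a metric $\sigma$, write the induced metric on $E/U$ as $\pi\sigma=\exp_{\pi\sigma_0}\zeta$, and set
\begin{equation}\label{eq-M}
\begin{split}
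M(\sigma)={}&\int_X\langle i\Lambda F_{A_0}-c,\zeta\rangle+2\int_X\int_0^1(1-\tau)\big|e^{\tau\ad\zeta}\db_{A_0}\zeta\big|^2d\tau\\
&+\frac12\int_X\big(|\Phi|^2-|\Phi_0|^2\big).
\end{split}
\end{equation}
The first line is Donaldson's functional of the $L$-bundle $E/U$. Its variation is $\int\langle i\Lambda F_A-c,s\rangle$, see \cite{D85,Si,Mu}. By \eqref{eq-k2}, the variation of $M$ is $\int_X(K(\sigma),\xi)$.

\begin{proposition}\label{prop-reg}
Let $\eta_j$ be smooth sections of $\fp_{\sigma_0}$ with $\|\eta_j\|\leq1$, converging almost everywhere to $\eta$. Suppose that
\[
M(\exp_{\sigma_0}(r\eta_j))\leq0\quad\text{for }0\leq r\leq\ell_j,
\]
where $\ell_j\to\infty$. Then $\eta=\eta_\rho$ almost everywhere, for some meromorphic reduction $(t,\rho)$.
\end{proposition}

\begin{proof}
Choose an $L$-invariant decomposition of $W$ in which $\fu$ is strictly block upper triangular, and a $Q$-invariant Hermitian form making the blocks orthogonal. The resulting map $\cS\to\GL(W)/\mathrm U(W)$ is equivariant, hence Lipschitz. A metric $\sigma$ induces a Hermitian metric $h_0e^{2S(\sigma)}$ on $E(W)$, with $|S(\sigma)|\leq Cd(\sigma_0,\sigma)$ and Chern connection $A+\Phi-\Phi^\dagger$.

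Let $M_W(\sigma)$ be Donaldson's functional of this Hermitian metric. Its variation is
\[
\int_X\tr\Big(i\Lambda F_{A+\Phi-\Phi^\dagger}\,\big(s+\tfrac12(w+w^\dagger)\big)\Big).
\]
By the block structure, the integrand is \eqref{eq-k1} for the inner product $\tr(ab^\dagger)$ on $\fh$. So $M_W$ is given by \eqref{eq-M} for that inner product, with $c=0$.

Suppose $M(\sigma)\leq0$ and $\sup d(\sigma_0,\sigma)\leq r$. Then the second term of \eqref{eq-M} and $\int|\Phi|^2$ are both at most $C(1+r)$. Since the two inner products on $\fh$ are equivalent,
\begin{equation}\label{eq-MW}
M_W(\sigma)\leq C(1+r).
\end{equation}

Fix $x$, and a frame of $E_x$ lying in $\sigma_0$. By Lemma \ref{lem-ray}, the ray $\exp(r\eta(x))$ is at bounded distance from $u_xe^{-rt_x}o$, for some $u_x\in U$ and $t_x\in i\fq$. Hence $r^{-1}S(\exp(r\eta))$ converges pointwise and boundedly to a Hermitian endomorphism $S$. At $x$, it has the eigenvalues of $t_x$, and its flag is the image under $u_x$ of the flag of $t_x$. By a diagonal choice, there are indices $j(k)$ with $\ell_{j(k)}\geq k$ such that
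\[
S_k:=k^{-1}S(\exp(k\eta_{j(k)}))\to S\quad\text{in }L^2.
\]

We now argue as in \cite[Section 5]{Si}. Write $M_W$ by the first line of \eqref{eq-M} for the group $\GL(W)$. Then \eqref{eq-MW} gives
\[
\int_X\int_0^k\Big(1-\frac\tau k\Big)\big|e^{\tau\ad S_k}\db S_k\big|^2d\tau\leq C .
\]
So $S_k$ is bounded in $W^{1,2}$, and by lower semicontinuity $\int_X\int_0^\infty|e^{\tau\ad S}\db S|^2d\tau$ is finite. Thus $\db S$ lies almost everywhere in the sum of the negative eigenspaces of $\ad S$. It follows that $\db\tr S^m=0$ for all $m$, so the eigenvalues of $S$ are constant. It also follows that the projections $\Pi$ onto the steps of the flag of $S$, which are polynomials in $S$, satisfy $(1-\Pi)\db\Pi=0$. By the regularity theorem of \cite{UY}, a $W^{1,2}$ orthogonal projection with this property is almost everywhere the projection onto a saturated coherent subsheaf. So the flag of $S$ is a meromorphic section $\rho$ of the flag bundle of $E(W)$.

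The elements of $i\fq$ with a given spectrum on $W$ form finitely many $Q$-orbits. Hence there is $t\in i\fq$, with the spectrum of $S$, such that $\rho$ lies in $E/P_t$ on a set of positive measure. The orbit $H/P_t$ is locally closed in the Zariski topology. So $\rho$ is a holomorphic section of $E/P_t$ outside a proper analytic subset.

For almost every $x$, write $\rho(x)=hP_t$. The rays $he^{-rt}$ and $u_xe^{-rt_x}$ have the same flag and the same eigenvalues. So $e^{rt}h^{-1}u_xe^{-rt_x}$ is bounded in $\GL(W)$, and hence in its closed subgroup $H$. This says that $\eta(x)=\eta_\rho(x)$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}

We prove Theorem \ref{thm-main2}, which contains Theorem \ref{thm-main}. The gradient estimate is obtained by rescaling, as in \cite{D92}.

\begin{lemma}\label{lem-c1}
A family of metrics for which $d(\sigma_0,\sigma)$ and $\|K(\sigma)\|$ are uniformly bounded is bounded in $W^{2,p}$ for every $p<\infty$.
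\end{lemma}

\begin{proof}
By Lemma \ref{lem-div}(4), it is enough to bound $|dy|$ in finitely many holomorphic trivializations. If this fails, rescale around points where the gradient is largest. By $W^{2,p}$ estimates and elliptic regularity, we obtain a smooth map $y:\C^n\to\cS$ with bounded image and $dy(0)\neq0$. It solves $K=0$ for the Euclidean metric and $c=0$.

The constant map $o$ is also a solution. So \eqref{eq-bochner} and Lemma \ref{lem-div}(3) give $\Delta d(o,y)^2\geq C^{-1}|dy|^2$. Integrating against a cut-off function, we find that the mean of $|dy|^2$ over the ball of radius $a$ is $O(a^{-2})$. On the other hand, all translates of $y$ are solutions, so $|dy|^2$ is subharmonic by Lemma \ref{lem-hadamard}. Hence $dy(0)=0$, a contradiction.
\end{proof}

Following \cite{LT1}, take any metric $\hat\sigma$ and let $\sigma_0=\exp_{\hat\sigma}K(\hat\sigma)$. Every metric has the form $\sigma=\exp_{\sigma_0}\xi$ for a unique $\xi$. The final velocity $\xi_1$ is the gradient of $\frac12d(\sigma_0,\cdot)^2$ at $\sigma$. Consider the perturbed equation
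\begin{equation}\label{eq-eps}
K(\sigma)+\varepsilon\xi_1=0 .
\end{equation}
For a solution, put $\ell=\sup_X\|\xi\|$, so that $\sup\|K(\sigma)\|=\varepsilon\ell$. If $\ell>0$, put $\eta=\xi/\ell$. Applying \eqref{eq-bochner} to $\eta$ with $r=\ell$, we get
\begin{equation}\label{eq-key}
\ell\,\Delta\|\eta\|^2=(K(\sigma_0),\eta)+e_\ell(\sigma_0,\eta)+\varepsilon\ell\|\eta\|^2 .
\end{equation}

\begin{lemma}\label{lem-eps}
Equation \eqref{eq-eps} has a smooth solution for every $\varepsilon\in(0,1]$.
\end{lemma}

\begin{proof}
For $\varepsilon=1$, the metric $\hat\sigma$ is a solution. At any solution, the linearization $\mathcal L$ has principal part $-2\Delta$, so it has index zero. By Proposition \ref{prop-bochner} and the Hessian comparison theorem,
\[
\int_X(\mathcal L\zeta,\zeta)\geq\int_X\cE(\sigma,\zeta)+\varepsilon\int_X\|\zeta\|^2 .
\]
So $\mathcal L$ is invertible, and the set of solvable $\varepsilon$ is open. At a maximum point of $\|\eta\|$, \eqref{eq-key} gives $\varepsilon\ell\leq\sup\|K(\sigma_0)\|$. Lemma \ref{lem-c1} and Schauder estimates then show that the set is closed in $(0,1]$.
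\end{proof}

\begin{proposition}\label{prop-destab}
Suppose that $K=0$ has no solution, and let $\kappa=\inf_\sigma\sup_X\|K(\sigma)\|$. Then there is a meromorphic reduction with $|t|=1$ and $\wt(t,\rho)\leq-\kappa V$. If $E$ is $c$-semistable, then $t$ can be taken non-central in $\fh$.
\end{proposition}

\begin{proof}
Take solutions of \eqref{eq-eps} with $\varepsilon_j\to0$, and let $\ell_j,\eta_j$ be as above. If $\ell_j$ had a bounded subsequence, Lemma \ref{lem-c1} would produce a solution of $K=0$. So $\ell_j\to\infty$.

By \eqref{eq-key}, $\Delta\|\eta_j\|^2\geq-C/\ell_j$. Since $\sup\|\eta_j\|=1$, Green's formula gives $\int\|\eta_j\|^2\to V$. Integrating \eqref{eq-key} and using $\varepsilon_j\ell_j\geq\kappa$, we get
\begin{equation}\label{eq-int}
\int_X\big((K(\sigma_0),\eta_j)+e_{\ell_j}(\sigma_0,\eta_j)\big)\leq-\kappa\int_X\|\eta_j\|^2 .
\end{equation}
In particular $\int e_1(\sigma_0,\eta_j)$ is bounded. The section $\eta_j$ is a smooth function of the endpoints $\sigma_0$ and $\exp_{\sigma_0}\eta_j$, so Lemma \ref{lem-div}(3) bounds it in $W^{1,2}$. After passing to a subsequence, $\eta_j\to\eta$ weakly in $W^{1,2}$ and almost everywhere, with $\|\eta\|=1$.

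For fixed $r$, the density $e_r(\sigma_0,\eta)$ is a smooth nonnegative function of the $1$-jet of $\eta$. It is a polynomial of degree at most two in the first derivatives, and so it is convex in them. Its integral is therefore weakly lower semicontinuous. Letting first $j\to\infty$ and then $r\to\infty$ in \eqref{eq-int}, we obtain $\wt_{\sigma_0}(\eta)\leq-\kappa V$.

By \eqref{eq-bochner} and \eqref{eq-int}, the function $M(\exp_{\sigma_0}(r\eta_j))$ is nonincreasing on $[0,\ell_j]$. It vanishes at $r=0$. So Proposition \ref{prop-reg} gives $\eta=\eta_\rho$ for some $(t,\rho)$ with $|t|=1$, and Proposition \ref{prop-degree} gives $\wt(t,\rho)\leq-\kappa V$.

Finally, suppose that $E$ is semistable and that $t$ is central. Then $P_{\pm t}=H$ and $\eta=t$. By Proposition \ref{prop-degree}, the weights of $\pm t$ are $\pm\int(K(\sigma),t)$ for every $\sigma$, so this integral vanishes. As $\langle\mu(w),t\rangle=0$ for all $w$, the function $(\xi_r,t)$ is constant along geodesics. Now \eqref{eq-eps} gives $\int(\eta_j,t)=0$. In the limit this contradicts $\eta=t$.
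\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main2}]
We first record that, by \eqref{eq-c} and the definition of $\cE$, a section $\xi=s+w$ with $\cE(\sigma,\xi)=0$ on an open set satisfies there
\begin{equation}\label{eq-rigid}
w=0,\qquad d_As=0,\qquad[s,\Phi]=0 .
\end{equation}

(1) If $E$ is stable, Proposition \ref{prop-destab} shows that a solution exists. If $E$ is polystable, we apply this to its stable reduction to $H^T$ and take the induced metric on $E$.

Conversely, let $\sigma$ be a solution. Let $\Gamma$ be the group of $A$-parallel $Q$-gauge transformations that fix $\Phi$. A frame at one point identifies $\Gamma$ with a closed subgroup of $Q$. Let $T$ be a maximal torus of $\Gamma$. Then $A$ reduces to $Q^T$, and $\Phi$ takes values in $\fu^T$. So $(E,\sigma)$ is induced from a holomorphic $H^T$-bundle $E'$ with a solution $\sigma'$.

Let $(t,\rho)$ be a meromorphic reduction of $E'$. By Proposition \ref{prop-degree},
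\[
\wt(t,\rho)=\int_{X\setminus Z}e_\infty(\sigma',\eta_\rho)\geq0 .
\]
If equality holds, then $\eta_\rho$ satisfies \eqref{eq-rigid} on $X\setminus Z$. It is a bounded holomorphic section of the bundle with fibre $\fl^T$, so it extends across $Z$. Thus $i\eta_\rho$ generates a subgroup of $\Gamma$ commuting with $T$. By maximality, $i\eta_\rho$ lies in the Lie algebra of $T$. Hence $t=\eta_\rho$ is central in $\fh^T$, and $E'$ is stable.

(2) Let $\sigma$ and $\exp_\sigma\xi$ be solutions. Integrating \eqref{eq-bochner} gives $e_1(\sigma,\xi)=0$. By \eqref{eq-rigid}, $\xi=s$ is a holomorphic section of the adjoint bundle of $E$. The automorphism $e^{-s}$ takes the first solution to the second.

(3) Proposition \ref{prop-degree} gives $\wt(t,\rho)\geq-|t|V\sup\|K(\sigma)\|$ for every $\sigma$. This is one inequality. The other is trivial if a solution exists, and otherwise it follows from Proposition \ref{prop-destab}.
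\end{proof}

\section{Appendix}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

In the two lemmas below, the inner product is admissible and \eqref{eq-c} holds.

\begin{lemma}\label{lem-log}
For $v\in\fu$ we have $d(o,e^vo)\leq C\log(2+|v|)$.
\end{lemma}

\begin{proof}
Write $e^v=e^{-ac}\exp(e^{a\ad c}v)e^{ac}$. For $a=C\log(2+|v|)$ we have $|e^{a\ad c}v|\leq1$. The claim follows because $g\mapsto d(o,go)$ is subadditive.
\end{proof}

We use the following form of Kaimanovich's regularity criterion \cite{Ka}. Let $m(r)\in\GL(W)$ be such that $m(r')m(r)^{-1}$ is uniformly bounded for $|r-r'|\leq1$. Suppose that $r^{-1}\log\|\wedge^km(r)\|$ converges as $r\to\infty$, for every $k$. Then $t=\lim(2r)^{-1}\log(m^\dagger m)$ exists, and
\[
\log\|(m(r)e^{-rt})^{\pm1}\|=o(r).
\]

\begin{lemma}[Geodesic rays]\label{lem-ray}
Every geodesic ray $y(r)$ in $\cS$ stays at bounded distance from $u_\infty e^{-rt}o$, for some $u_\infty\in U$ and $t\in i\fq$.
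\end{lemma}

\begin{proof}
Lift the ray to $g=ul$, with $u\in U$, $l\in L$ and $g^{-1}\dot g=-(s+w)$. Then
\[
l^{-1}\dot l=-s,\qquad v:=u^{-1}\dot u=-\Ad(l)w .
\]
Both $s$ and $w$ are bounded. By \eqref{eq-geod} and \eqref{eq-c}, $\langle c,\dot s\rangle\leq-C^{-1}|w|^2$. So $\int_0^\infty|w|^2<\infty$, and $s(r)$ converges to some $s_\infty$.

The matrix $m=l^{-1}$ satisfies $\dot m=s(r)m$. Let $a$ be the top eigenvalue of $s_\infty$ on $\wedge^kW$. Clearly $\log\|\wedge^km\|\leq ar+o(r)$. Decompose a vector as $x'+x''$, along the top eigenspace and its orthogonal complement. For large $r$ the flow preserves the cone $|x''|\leq|x'|$, and in this cone $\frac{d}{dr}\log|x'|=a+o(1)$. Hence $r^{-1}\log\|\wedge^km\|\to a$. By the criterion above,
\[
l(r)=e^{-rt}l_1(r),\qquad t\in i\fq,\qquad\log\|l_1(r)^{\pm1}\|=o(r).
\]

Call a function $x(r)$, with values in $\fu$ or in an $L$-equivariant quotient of $\fu$, \emph{tempered} if $e^{r\ad t}x(r)=O(e^{\epsilon r})$ for all $\epsilon>0$. The function $v$ is tempered, and brackets of tempered functions are tempered. We claim that $x=\log u$ is tempered after $u$ is multiplied on the left by a constant. Such a multiplication does not change $v$.

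Let $\fu=\fu^1\supseteq\fu^2\supseteq\cdots$ be the lower central series. Suppose that $x$ is tempered modulo $\fu^k$, which is trivially true for $k=1$. We have $\dot x=v+\frac12[x,v]+\cdots$, and modulo $\fu^{k+1}$ the brackets depend only on $x$ modulo $\fu^k$. So $\dot x$ is tempered modulo $\fu^{k+1}$. Decompose $\fu/\fu^{k+1}$ under $\ad t$ and integrate. The components of $x$ with nonpositive eigenvalue are tempered. Those with positive eigenvalue converge, and differ from their limits by tempered functions. The sum $x_\infty$ of these limits lies in $\fu^k/\fu^{k+1}$, since these components tend to zero modulo $\fu^k$. It is therefore central modulo $\fu^{k+1}$. Multiplying $u$ on the left by a lift of $e^{-x_\infty}$ makes $x$ tempered modulo $\fu^{k+1}$. The claim follows by induction.

Thus, for some $u_\infty\in U$ and a tempered $x$,
\[
u_\infty^{-1}g(r)=e^{-rt}\exp\big(e^{r\ad t}x(r)\big)\,l_1(r).
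\]
By Lemma \ref{lem-log}, $d(y(r),u_\infty e^{-rt}o)=o(r)$. This distance is a convex function of $r$, so it is bounded.
\end{proof}

\begin{proposition}\label{prop-engel}
Let $H$ be the unipotent group whose Lie algebra has basis $e_1,\dots,e_4$ and nonzero brackets $[e_1,e_2]=e_3$, $[e_1,e_3]=e_4$. For every inner product, some $H$-bundle over a flat elliptic curve has two solutions of \eqref{eq-main} which are not related by an automorphism.
\end{proposition}

\begin{proof}
Here $Q$ is trivial, so the form $\Phi$ is an isomorphism invariant of $(E,\sigma)$. A constant form $\Phi=\phi\,d\bar z$ solves \eqref{eq-main} exactly when $(\ad\phi)^*\phi=0$. This means that $\phi$ is a critical point of $|\cdot|^2$ on its adjoint orbit. Points of one orbit define isomorphic holomorphic bundles.

For $N>0$, the orbit of $e_2-Ne_4$ consists of the points
\[
\phi_a=e_2+ae_3+(a^2/2-N)e_4,\qquad a\in\C .
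\]
The proper function $|\phi_a|$ is $O(\sqrt N)$ at $a=\pm\sqrt{2N}$, and is at least $N/C$ on the imaginary axis. For large $N$ it therefore has a local minimum in each of the half-planes $\re a>0$ and $\re a<0$.
\end{proof}

\end{document}
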